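\documentclass{amsart}
\usepackage{amsmath, amssymb}

\def\cb{\operatorname{cb}}
\def\acl{\operatorname{acl}}
\def\dcl{\operatorname{dcl}}
\def\tp{\operatorname{tp}}
\def\stp{\operatorname{stp}}
\def\ccm{\operatorname{CCM}}
\def\Int{\operatorname{Int}}
\def\PP{\mathbb{P}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Descent and algebraic reductions]{A short proof of the Moosa--Pillay theorem\\ on fibrations and descent}
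\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p=\tp(a/A)$ be a stationary type that is not almost internal to a given $A$-invariant family $\PP$ of partial types, and let $b$ be the $\PP$-reduction of $a$.
Moosa and Pillay showed, in finite rank, that all fibrations of $p$ are over $\PP$ exactly when $\tp(a/Ab)$ has no proper fibrations and does not almost descend to a smaller relatively algebraically closed base.
A simpler proof is given, valid in every stable theory.
It rests on a description of the last condition that mentions neither forking nor stationarity: each $c\in\dcl(Aa)$ with $a\in\acl(Abc)$ already satisfies $a\in\acl(Ac)$.
This description is also interpreted for compact complex spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
Every irreducible compact complex space $X$ has a largest Moishezon meromorphic image, given by its algebraic reduction $f:X\to V$.
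Sometimes this accounts for every meromorphic image of $X$ of smaller dimension.
Campana, Oguiso and Peternell showed that it does when $X$ is a nonalgebraic generalised hyperk\"ahler manifold (Theorem~2.3(1) of~\cite{cop}).
In~\cite{mp}, Moosa and Pillay explained how to recognise this behaviour from the map $f$ alone, and they did so in any theory of finite $U$-rank.

In their setting $X$ becomes a stationary type $p=\tp(a/A)$, and being Moishezon becomes almost internality to an $A$-invariant family $\PP$.
The place of $V$ is taken by the set $B$ of elements of $\dcl(Aa)$ that are almost $\PP$-internal over $A$.
To say that {\em all fibrations of $p$ are over $\PP$} is to say:
\begin{itemize}
\item[(1)]
For every $c\in\dcl(Aa)$, if $c\notin B$ then $a\in\acl(Ac)$.
\end{itemize}
A weaker requirement is that $\tp(a/B)$ {\em admit no proper fibrations}:
\begin{itemize}
\item[(2)]
For every $c\in\dcl(Aa)$, if $c\notin B$ then $a\in\acl(Bc)$.
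\end{itemize}
The main result of~\cite{mp}, Theorem~3.6 there, measures the gap between the two.
When $a\notin B$, condition~(1) holds if and only if~(2) holds and $\tp(a/B)$ does not ``almost descend'' to a relatively algebraically closed proper subset of $B$ containing $A$.

Comparing~(1) and~(2) suggests another way to close the gap:
\begin{itemize}
\item[(3)]
For every $c\in\dcl(Aa)$, if $a\in\acl(Bc)$ then $a\in\acl(Ac)$.
\end{itemize}
For $a\notin B$ it is immediate that~(1) is the conjunction of~(2) and~(3).
Our observation, Proposition~\ref{nodescent}, is that~(3) is equivalent to the absence of descent, whatever fibrations the type may have.
This proves the theorem.

The proof in~\cite{mp} is not long, so let us say what is saved.
It works with types over the class $\Int_A(\PP)$ of all almost internal elements, and it quotes, with reference to the appendix of~\cite{ch}, the identification of their canonical bases with $\PP$-reductions.
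This is applied both to $a$ and to an auxiliary element, in order to express descent in terms of the $\PP$-reduction of the latter (Claim~3.7 of~\cite{mp}).
Both implications are then passed through that claim.
Here there are no types over $\Int_A(\PP)$, no result from~\cite{ch}, and no second $\PP$-reduction.
One implication comes down to the fact that nonforking extensions preserve nonalgebraicity.
For the other, if $c$ violates~(3) then the base of the descent is simply $B\cap\acl(Ac)$.
We see this by taking canonical bases in the opposite direction to~\cite{mp}, of the elements of $B$ over $\dcl(Aa)\cap\acl(Ac)$.
Beyond the basic properties of forking, the proof quotes only the textbook Fact~\ref{cb}.

The notions of reduction and descent used below, and the idea of letting an element $c$ that violates~(1) serve as the witness to descent, are from~\cite{mp}.
The Morley sequence argument in Lemma~\ref{meet} is the usual way of producing internal elements (compare 7.4.6 of~\cite{pillay96}).
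Close relatives of that lemma, for algebraically or boundedly closed sets, occur in \S1 of Chatzidakis~\cite{chatzidakis} and at the end of \S3 of Palac\'{\i}n and Wagner~\cite{pw}.
What we add is criterion~(3) and the resulting proof.

Section~\ref{descent-section} establishes the criterion and Section~\ref{theorem-section} deduces the theorem.
Section~\ref{ccm-section}, which plays no part in the proof, says what the criterion means in complex geometry.

\bigskip
\section{No Descent}
\label{descent-section}

\noindent
Let $T$ be a complete stable theory and $\overline M=\overline M^{\operatorname{eq}}$ a monster model.
Finite tuples are treated as elements, and all types are over small sets.
We write $\cb(d/C)$ for the canonical base of $\stp(d/C)$.

\begin{fact}[See \S2 of Chapter~1 of~\cite{pillay96}]
\label{cb}
Let $E=\cb(d/C)$.
\begin{itemize}
\item[(a)]
$E\subseteq\acl(C)\cap\dcl(Cd)$.
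\item[(b)]
$E$ lies in the definable closure of any infinite Morley sequence in $\stp(d/C)$.
\item[(c)]
If $E\subseteq C_0\subseteq C$, then $\tp(d/C_0)$ is stationary and $d\ind_{C_0}C$.
\end{itemize}
\end{fact}

\noindent
(The inclusion in $\dcl(Cd)$ holds because automorphisms fixing $Cd$ pointwise preserve $\stp(d/C)$.)

Fix a small set $A$, an $A$-invariant family $\PP$ of partial types, and an element $a$.
Recall that $\stp(c/A)$ is {\em almost $\PP$-internal} if $c\in\acl(De)$ for some $D\supseteq A$ with $c\ind_AD$ and some finite tuple $e$ of realisations of members of $\PP$ that are over $D$.
Let $I=\Int_A(\PP)$ be the class of all such $c$.

\begin{remark}
\label{int}
The class $I$ is $A$-invariant, contains $A$, and is algebraically closed.
This is standard, and is used tacitly in~\cite{mp}, but we recall the reason for the last two points.
Let $\bar c=(c_1,\dots,c_n)$ be from $I$, where $n\geq0$, with witnesses $(D_i,e_i)$.
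Conjugating these in turn over $Ac_i$, we arrange that $D_i\ind_{Ac_i}\bar cD_1\dots D_{i-1}$.
Transitivity gives $\bar c\ind_AD$ for $D=AD_1\dots D_n$.
Then $D$ and $(e_1,\dots,e_n)$ witness that each element of $\acl(A\bar c)$ is in $I$.
\end{remark}

\begin{definition}
Set $K:=\dcl(Aa)$ and $B:=K\cap I$.
A {\em $\PP$-reduction of $a$ over $A$} is a tuple $b$, possibly infinite, with $\dcl(Ab)=B$.
We call a set $C$ {\em closed} if $A\subseteq C=K\cap\acl(C)$.
\end{definition}

Intersections of closed sets are closed, and $B$ is closed by Remark~\ref{int}.
So the closed subsets of $B$ are just the relatively algebraically closed subsets of $B$ that contain $A$.

\begin{lemma}
\label{meet}
If $C$ is closed, then $\tp(d/C)$ is stationary for all $d\in K$, and
$$B\ind_{B\cap C}C.$$
\end{lemma}

\begin{proof}
For $d\in K$, Fact~\ref{cb}(a) gives $\cb(d/C)\subseteq K\cap\acl(C)=C$.
If $d\in B$, then a Morley sequence in $\stp(d/C)$ consists of $A$-conjugates of $d$ and so lies in $I$, whence $\cb(d/C)\subseteq I\cap C=B\cap C$ by~\ref{cb}(b).
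Both assertions now follow from~\ref{cb}(c).
\end{proof}

In particular $\tp(a/B)$ is stationary.

\begin{definition}[Definition~3.4 of~\cite{mp}]
The type $\tp(a/B)$ {\em almost descends} to $B_0\subseteq B$ if, for some stationary $q\in S(B_0)$, there is a $B$-definable finite-to-one map $h$ from the realisations of $\tp(a/B)$ onto those of the nonforking extension of $q$ to $B$.
\end{definition}

The values $h(a)$ of $B$-definable maps $h$ are the elements of $K$.
If $c=h(a)$, then $h$ takes the realisations of $\tp(a/B)$ onto those of $\tp(c/B)$, and its fibres are the $B$-conjugates of the set of realisations of $\tp(a/Bc)$.
When $B_0$ is closed, $\tp(c/B_0)$ is automatically stationary.
For such $B_0$ the definition therefore reads:
\begin{equation}
\tag{$*$}
\text{there is $c\in K$ with $a\in\acl(Bc)$ and $c\ind_{B_0}B$.}
\end{equation}

\begin{proposition}
\label{nodescent}
The following are equivalent:
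\begin{itemize}
\item[(i)]
$\tp(a/B)$ almost descends to a closed proper subset of $B$,
\item[(ii)]
there is $c\in K$ with $a\in\acl(Bc)\setminus\acl(Ac)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $c$ witness~$(*)$ for a closed $B_0\subsetneq B$.
As $B\not\subseteq\acl(B_0)$, independence gives $B\not\subseteq\acl(B_0c)$.
Since $B\subseteq\dcl(Aa)$, it follows that $a\notin\acl(Ac)$.

Conversely, given $c$ as in~(ii), put $B_0:=B\cap\acl(Ac)$.
This set is closed, and it is not all of $B$ because $\acl(Bc)\neq\acl(Ac)$.
Lemma~\ref{meet}, with $C=K\cap\acl(Ac)$, gives $c\ind_{B_0}B$.
So~$(*)$ holds.
\end{proof}

\bigskip
\section{All Fibrations over $\PP$}
\label{theorem-section}

\noindent
We keep the notation of the previous section; in particular, $T$ is any stable theory.

\begin{definition}[Definitions~2.1 and~3.1 of~\cite{mp}]
A stationary type $\tp(a/D)$ {\em admits no proper fibrations} if $a\in\acl(Dc)$ for every $c\in\dcl(Da)\setminus\acl(D)$.
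{\em All fibrations of $\tp(a/A)$ are over $\PP$} if $a\in\acl(Ac)$ for every $c\in\dcl(Aa)\setminus\Int_A(\PP)$.
\end{definition}

\begin{theorem}[Moosa--Pillay]
\label{main}
Let $p=\tp(a/A)$ be a stationary type that is not almost $\PP$-internal, and let $b$ be a $\PP$-reduction of $a$ over $A$.
The following are equivalent:
\begin{itemize}
\item[(i)]
all fibrations of $p$ are over $\PP$,
\item[(ii)]
$\tp(a/Ab)$ admits no proper fibrations, and it almost descends to no set $B_0$ with $A\subseteq B_0\subsetneq\dcl(Ab)$ that is relatively algebraically closed in $\dcl(Ab)$.
\end{itemize}
\end{theorem}

\begin{proof}
We identify $\tp(a/Ab)$ with $\tp(a/B)$.
The sets $K\setminus B$, $K\setminus\acl(B)$ and $K\setminus I$ coincide, and contain $a$ by hypothesis.
Hence
$$\{c\in K: a\in\acl(Ac)\}\ \subseteq\ \{c\in K: a\in\acl(Bc)\}\ \subseteq\ K\setminus B.$$
Condition~(i) says that the outer sets are equal.
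The second inclusion is an equality exactly when $\tp(a/B)$ admits no proper fibrations.
By Proposition~\ref{nodescent}, the first is an equality exactly when $\tp(a/B)$ almost descends to no closed proper subset of $B$.
\end{proof}

\begin{remark}
The stationarity of $p$ was not used, and internality entered only through Remark~\ref{int}.
So Proposition~\ref{nodescent} holds with any $A$-invariant algebraically closed class $I\supseteq A$ in place of $\Int_A(\PP)$, and so does Theorem~\ref{main}, for any $a\notin I$.
\end{remark}

\bigskip
\section{Consequences for $\ccm$}
\label{ccm-section}

\noindent
Since Proposition~\ref{nodescent} assumes nothing about fibrations, it applies to every algebraic reduction $f:X\to V$.
Following Definition~4.4 of~\cite{mp}, given a dominant meromorphic map $V\to S$, we say that $f$ {\em almost descends to $S$} if, for some fibration $\widehat X\to S$, there is a generically finite dominant meromorphic map over $V$ from $X$ to the strict pull back of $\widehat X$ to $V$.

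\begin{corollary}
\label{ccm}
Let $X$ be an irreducible compact complex space with algebraic reduction $f:X\to V$.
The following are equivalent:
\begin{itemize}
\item[(i)]
$f$ almost descends to some $S$ with $\dim S<\dim V$,
\item[(ii)]
there is a dominant meromorphic map $g:X\to Y$ with $\dim Y<\dim X$ such that $(f,g):X\to V\times Y$ is generically finite onto its image.
\end{itemize}
\end{corollary}

\begin{proof}
We work in the theory $\ccm$ of compact complex spaces, using the dictionary of \S4 of~\cite{mp}.
Take $A=\emptyset$, let $\PP$ be the projective line, and let $a$ be generic in $X$.
Then $B=\dcl(f(a))$.
Up to interdefinability the elements of $K$ are the images $g(a)$ under dominant meromorphic maps, and $a\in\acl(g(a))$ if and only if $g$ is generically finite.
So~(ii) is condition~(ii) of Proposition~\ref{nodescent}.

By Lemma~4.5 of~\cite{mp}, $f$ almost descends to $S$ if and only if $\tp(a/B)$ almost descends to the image of $f(a)$ in $S$.
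Thus~(i) says that $\tp(a/B)$ almost descends to some $b_0\in B$ with $B\not\subseteq\acl(b_0)$.
In that case it also almost descends to the closed proper subset $B\cap\acl(b_0)$.
Conversely, if $c$ witnesses~$(*)$ for a closed $B_0\subsetneq B$, then we may take for $b_0$ the canonical base $\cb(c/B)$.
This lies in $B_0$, and it is interdefinable with a finite tuple because $\ccm$ is totally transcendental.
So~(i) is condition~(i) of Proposition~\ref{nodescent}.
\end{proof}

For example, let $X$ be a nonalgebraic generalised hyperk\"ahler manifold.
By Theorem~2.3(1) of~\cite{cop}, every meromorphic image $Y$ of $X$ of smaller dimension is Moishezon.
A map $g$ as in~(ii) would then make $X$ generically finite over a subspace of the Moishezon space $V\times Y$, and hence Moishezon.
So~(i) fails, which is the assertion about descent in Corollary~4.7 of~\cite{mp}.

\begin{thebibliography}{9}

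\bibitem{cop}
F.~Campana, K.~Oguiso, and T.~Peternell.
\newblock Non-algebraic hyperk\"ahler manifolds.
\newblock {\em Journal of Differential Geometry}, 85(3):397--424, 2010.

\bibitem{chatzidakis}
Z.~Chatzidakis.
\newblock A note on canonical bases and one-based types in supersimple theories.
\newblock {\em Confluentes Mathematici}, 4(3), 2012. arXiv:1201.0134.

\bibitem{ch}
Z.~Chatzidakis and E.~Hrushovski.
\newblock Model theory of difference fields.
\newblock {\em Transactions of the American Mathematical Society}, 351(8):2997--3071, 1999.

\bibitem{mp}
R.~Moosa and A.~Pillay.
\newblock Some model theory of fibrations and algebraic reductions.
\newblock {\em Selecta Mathematica (N.S.)}, 20(4):1067--1082, 2014. Numbering follows arXiv:1210.2793.

\bibitem{pw}
D.~Palac\'{\i}n and F.~O. Wagner.
\newblock Ample thoughts.
\newblock {\em Journal of Symbolic Logic}, 78(2):489--510, 2013. arXiv:1104.0179.

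\bibitem{pillay96}
A.~Pillay.
\newblock {\em Geometric Stability Theory}, volume~32 of {\em Oxford Logic Guides}.
\newblock Oxford University Press, 1996.

\end{thebibliography}

\end{document}
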